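\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{As}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On homoclinic orbits to KAM-curves near\\ a 1-elliptic fixed point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a four-dimensional symplectic diffeomorphism with a homoclinic orbit to a 1-elliptic fixed point.
Lerman and Markova proved that, under genericity assumptions, every small KAM-curve on the center manifold has
four transverse homoclinic orbits. We give a short proof of this theorem. The center-stable and center-unstable
manifolds are invariant hypersurfaces in a symplectic manifold, so their characteristics form smooth invariant
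foliations. These foliations yield at once the stable and unstable manifolds of all KAM-curves and a symplectic
scattering map. A maximum principle shows that small invariant curves are nearly round, and it remains to
intersect a circle with an ellipse. Apart from the center manifold theorem, which is needed to state the result,
the proof uses only calculus. It extends to any number of hyperbolic directions.
\end{abstract}

\section{Introduction and set-up}

Transverse homoclinic orbits are a standard way to detect complicated dynamics in a Hamiltonian system far from
integrable ones. The theorem of Lerman and Markova \cite[Theorem 1]{LM} produces a large family of them from one
homoclinic orbit to a non-hyperbolic fixed point and one condition on the equations linearized along that orbit.
The aim of this paper is to prove their theorem by elementary means.

Let $f$ be a $C^r$-smooth, $r\ge6$, symplectic diffeomorphism of a smooth 4-dimensional symplectic manifold
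$(M,\Omega)$. Let $p$ be a \textit{1-elliptic} fixed point: its multipliers are $e^{\pm i\alpha}$, $0<\alpha<\pi$,
and real numbers $\mu^{\pm1}$, $0<|\mu|<1$. In the corresponding splitting $T_pM=E^c\oplus E^s\oplus E^u$ the plane
$E^c$ is symplectic and is $\Omega$-orthogonal to $E^s\oplus E^u$. We put $R=Df_p|_{E^c}$ and fix constants
$|\mu|<\lambda<\kappa<1$.

We use the center manifold theorem in the following form \cite[Theorem III.7]{Shub}. There are $C^{r-1}$-smooth
embedded disks $W^{cs}_{loc}$ and $W^{cu}_{loc}$, tangent at $p$ to $E^c\oplus E^s$ and $E^c\oplus E^u$, whose germs
at $p$ are $f$-invariant. There is also a neighborhood $B$ of $p$ such that every point whose forward (backward)
orbit stays in $B$ belongs to $W^{cs}_{loc}$ (to $W^{cu}_{loc}$). The center manifold $W^c$ is a small closed disk
around $p$ in $W^{cs}_{loc}\cap W^{cu}_{loc}$. The map $g=f|_{W^c}$ preserves the area form $\omega=\Omega|_{W^c}$.

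The point $p$ is assumed to be \textit{generic}: $\alpha\ne\pi/2,\,2\pi/3$, and the first Birkhoff coefficient
$\nu$ of $g$ is not zero. Thus, in a suitable complex coordinate $w$ on $W^c$ centered at $p$,
\begin{equation}\label{birk}
g(w)=we^{i(\alpha+\nu|w|^2)}+\rho(w),\quad \nu\ne0,\quad \rho=O(|w|^4),\quad D\rho=O(|w|^3).
\end{equation}
The invariant curves considered in \cite{LM} come from Moser's theorem \cite{Moser} and are smooth graphs over the
polar angle. We need nothing else about them. So we call a \textit{KAM-curve of size} $\eps$ any curve
$\gamma=g(\gamma)$ of the form
\begin{equation}\label{curve}
\gamma=\{\eps e^{h(\theta)+i\theta}\},\qquad h\in C^1(\R/2\pi\Z),\quad \max h=0,
\end{equation}
whatever its rotation number.

If $K$ is the point $p$ or a KAM-curve, its stable manifold is, as usual, the union of the strong stable leaves of
its points:
$$
W^s(K)=\{z:\ \dist(f^nz,g^nw)=O(\lambda^n)\ \mbox{as }n\to+\infty,\ \mbox{for some }w\in K\}.
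$$
The unstable manifold $W^u(K)$ is defined in the same way by $f^{-1}$. Lemma \ref{fol} will show that these sets
are immersed curves for $K=\{p\}$ and immersed surfaces for a small KAM-curve. The manifolds $W^{cs}$ and $W^{cu}$
are the continuations of the local ones by $f^{-1}$ and $f$.

\begin{As}[Homoclinic intersection]\label{a1}
There is a point $q\ne p$ in $W^s(p)\cap W^u(p)$. Its orbit is denoted by $\Gamma=\{q_n=f^n(q),\ n\in\Z\}$.
\end{As}

\begin{As}[Transversality condition]\label{a2}
$T_qW^s(p)\oplus T_qW^{cu}=T_qM$.
\end{As}

The last assumption concerns the linear \textit{scattering map} $S:E^c\to E^c$. Identify the tangent spaces near
$p$ with $T_pM$ by means of a chart. We set $Sa=b$ if there is a vector $\zeta\in T_qW^{cu}\cap T_qW^{cs}$ whose
iterates $\zeta_n=Df^n_q\zeta$ satisfy
\begin{equation}\label{scat}
\zeta_n-R^na\to0\quad(n\to-\infty),\qquad \zeta_n-R^nb\to0\quad(n\to+\infty).
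\end{equation}
Proposition \ref{lin} will show that this defines a linear symplectic map. In \cite{LM} the two rotations are
counted from moments $\pm N$ instead of $0$. This multiplies $S$ on both sides by powers of $R$ and does not affect
the next condition. Let $E\subset E^c$ be an $R$-invariant ellipse. In the coordinate $w$ we may take it to be the
unit circle.

\begin{As}[Genericity condition]\label{a3}
The ellipses $E$ and $S(E)$ are transverse.
\end{As}

\begin{Th}[Lerman, Markova]\label{main}
Let $p$ be a generic 1-elliptic fixed point of $f$, and let Assumptions \ref{a1}--\ref{a3} hold. Then
$\Gamma\cup\{p\}$ has arbitrarily small neighborhoods $U$ with the following property. For every KAM-curve
$\gamma\subset W^c\cap U$ the manifolds $W^s(\gamma)$ and $W^u(\gamma)$ intersect transversely along four
distinct orbits contained in $U$.
\end{Th}

Let us describe the related work and what we take from it. For flows with two degrees of freedom, Lerman
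\cite{Le} found four transverse homoclinic orbits to each small Lyapunov orbit near a saddle-center loop. The count
of four points on a circle and an ellipse goes back to that paper. The linear scattering map was used in higher
dimensions in \cite{KL,GLT}. The nonlinear scattering map is due to Delshams, de la Llave and Seara
\cite{DLS1,DLS2}. They proved that it is symplectic, and used it to reduce transversality of homoclinic orbits to
transversality inside the normally hyperbolic manifold. We follow this reduction, and prove the case we need.

It is also known that strong stable leaves of a symplectic normally hyperbolic manifold are characteristics of its
stable manifold: see Marco \cite{Marco}, Gelfreich and Turaev \cite{GT}, and Gidea, de la Llave and Seara
\cite{GLS}. This fact is used to get regularity of the foliation in \cite[Section 2.2]{Sab}, and to relate the
different transversality conditions in \cite{GT}. In these works the leaves are first supplied by the theory of
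normal hyperbolicity and then recognized as characteristics.

The main simplification here is to go in the opposite direction. On a hypersurface the characteristics exist and
are invariant with no dynamical argument, so they can serve to \textit{construct} the leaves. The flow we use
appears in \cite[Section 7.1]{LM}, where it serves to straighten coordinates. As a result we need neither
Fenichel's theorems \cite{Fen}, on which both \cite{LM} and the general theory of the scattering map rest, nor a
fixed point argument in their place. The four-dimensional normal form, the boundary value problem for the
linearized system and the matrix computations of \cite{LM} drop out as well. The second simplification is that the
estimates of KAM theory are replaced by Lemma \ref{round}, an elementary version of the a priori bounds of
Birkhoff and Herman for invariant graphs \cite{Bir,Her}.

\section{Characteristics and the transversality condition}

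\begin{Lm}\label{fol}
Near $p$ the manifold $W^{cs}_{loc}$ has $C^1$-coordinates $(x,w)$ such that $(0,w)$ is the point $w$ of $W^c$ and,
on $Q^s=\{|x|<\delta,\ |w|<\delta\}$ with $\delta$ small,
\begin{equation}\label{skew}
f(x,w)=(X(x,w),\,g(w)),\qquad X(0,w)=0,\qquad |X_x|\le\lambda.
\end{equation}
The projection $\pi_s:Q^s\to W^c$, $\pi_s(x,w)=w$, satisfies $\pi_s^*\omega=\Omega|_{Q^s}$. If $K$ is the point $p$
or a KAM-curve of size less than $\delta$, then $\pi_s^{-1}(K)$ is forward invariant and
\begin{equation}\label{ws}
W^s(K)=\bigcup_{n\ge0}f^{-n}\big(\pi_s^{-1}(K)\big).
\end{equation}
\end{Lm}
{\bf Proof}. Near $p$ write $W^{cs}_{loc}=\{H=0\}$, where $H\in C^{r-1}$ and $dH\ne0$. The Hamiltonian vector field
of $H$ is tangent to this hypersurface and spans the kernel of the restriction of $\Omega$ to it. Its orbits there
are the characteristics. Let $\varphi^x$ be its flow. At $p$ the kernel is $E^s$, which is transverse to $W^c$ in
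the hypersurface. Hence $(x,w)\mapsto\varphi^x(w)$ is a chart. Since $\partial_x$ lies in the kernel and each
$\varphi^x$ is symplectic, the restriction of $\Omega$ equals $\pi_s^*\omega$.

The map $f$ preserves $\Omega$ and the hypersurface, so it preserves the kernel. Therefore the $w$-component of
$f(x,w)$ does not depend on $x$. As $f(0,w)=(0,g(w))$ and $X_x(0,0)=\mu$, we get (\ref{skew}) for small $\delta$.
We also take $\delta$ so small that $Q^s\subset B$ and $\|Dg-R\|\le1-\kappa$ for $|w|<\delta$. Then
\begin{equation}\label{lower}
|g(w)-g(w')|\ge\kappa|w-w'|\qquad\mbox{for }|w|,|w'|<\delta.
\end{equation}

By (\ref{skew}), $|X(x,w)|\le\lambda|x|$. So $\pi_s^{-1}(K)$ is forward invariant, and the union in (\ref{ws}) lies
in $W^s(K)$. Conversely, let $\dist(f^nz,g^nw)=O(\lambda^n)$ with $w\in K$. For all large $n$ the points $f^nz$ lie
in $B$, hence in $W^{cs}_{loc}$, and, being close to $K$, in $Q^s$. The numbers $d_n=|\pi_s(f^nz)-g^nw|$ are
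$O(\lambda^n)$, while $d_{n+1}\ge\kappa d_n$ by (\ref{skew}) and (\ref{lower}). Since $\kappa>\lambda$, they
vanish, that is, $f^nz\in\pi_s^{-1}(K)$. $\blacksquare$

\medskip
The same lemma for $f^{-1}$ gives $Q^u\subset W^{cu}_{loc}$ and $\pi_u:Q^u\to W^c$. Fix $N$ such that
$q_N\in\pi_s^{-1}(p)$ and $q_{-N}\in\pi_u^{-1}(p)$. From now on $W^{cs}$ and $W^{cu}$ denote small neighborhoods
of $q$ in $f^{-N}(Q^s)$ and $f^N(Q^u)$. Define
$$
P_s=g^{-N}\circ\pi_s\circ f^N:W^{cs}\to W^c,\qquad P_u=g^{N}\circ\pi_u\circ f^{-N}:W^{cu}\to W^c.
$$
Both maps are $C^1$-submersions, send $q$ to $p$, and pull $\omega$ back to the restriction of $\Omega$. By
(\ref{ws}), $P_s^{-1}(K)$ and $P_u^{-1}(K)$ are open pieces of $W^s(K)$ and $W^u(K)$.

\begin{Lm}\label{disk}
Near $q$ the manifolds $W^{cs}$ and $W^{cu}$ intersect transversely along a 2-disk $\Sigma$. Each of $P_s$, $P_u$
maps $\Sigma$ diffeomorphically onto a neighborhood of $p$ in $W^c$. The $C^1$-map
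$$
\sigma=P_s\circ(P_u|_\Sigma)^{-1}
$$
fixes $p$ and preserves $\omega$.
\end{Lm}
{\bf Proof}. The kernel of $DP_s(q)$ is $T_qW^s(p)\subset T_qW^{cs}$. By Assumption \ref{a2} it is complementary to
$T_qW^{cu}$. So the intersection is transverse, and $DP_s$ is injective on $T_q\Sigma$. On $\Sigma$ we have
$P_u^*\omega=\Omega=P_s^*\omega$. The last form is non-degenerate at $q$, hence $DP_u$ is injective on $T_q\Sigma$
too. The inverse function theorem gives the two diffeomorphisms, and the same identity gives
$\sigma^*\omega=\omega$. $\blacksquare$

\section{Linearization of the scattering map}

\begin{Prop}\label{lin}
Relations $(\ref{scat})$ define the linear map $S=D\sigma(p)$. In particular, $\det S=1$.
\end{Prop}
{\bf Proof}. Take $\zeta\in T_q\Sigma$ and put $b=DP_s\zeta$. For $n\ge N$ write $\zeta_n=(\xi_n,\chi_n)$ in the
coordinates of Lemma \ref{fol}. Since $w=0$ at $q_n$, differentiation of (\ref{skew}) gives
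$$
\chi_n=R^nb,\qquad \xi_{n+1}=X_x(q_n)\xi_n+X_w(q_n)R^nb.
$$
Here $X_w(q_n)\to X_w(0,0)=0$. So $|\xi_{n+1}|\le\lambda|\xi_n|+o(1)$, and $\xi_n\to0$. Thus $\zeta_n-R^nb\to0$.
This conclusion does not depend on the chart, because the vectors $\zeta_n$ are bounded and $q_n\to p$. It can hold
for only one $b$, because $R$ is a rotation. In the same way, the first relation in (\ref{scat}) holds exactly for
$a=DP_u\zeta$. By Lemma \ref{disk} every $a\in E^c$ comes from a unique $\zeta$, and $b=D\sigma(p)a$.
$\blacksquare$

\section{Four homoclinic orbits to a KAM-curve}

We first show that the twist forces small invariant curves to be nearly round.

\begin{Lm}\label{round}
For KAM-curves $(\ref{curve})$ one has $\|h\|_{C^1}=O(\sqrt\eps)$ as $\eps\to0$, uniformly over all curves of size
$\eps$.
\end{Lm}
{\bf Proof}. In the coordinates $(\theta,s)$, where $w=e^{s+i\theta}$, the map (\ref{birk}) is
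$$
\bar\theta=\theta+\alpha+\nu e^{2s}+O(|w|^3),\qquad \bar s=s+O(|w|^3),
$$
and the first derivatives of the remainders are $O(|w|^3)$ as well. Its differential sends a vector
$(\cos\phi,\sin\phi)$ to
$$
(\cos\phi+2\nu|w|^2\sin\phi,\ \sin\phi)+O(|w|^3),
$$
and so turns it through the angle $-2\nu|w|^2\sin^2\phi+O(|w|^3)$.

Let $\phi(w)=\arctan h'(\theta)\in(-\pi/2,\pi/2)$ be the inclination of $\gamma$ at its point $w$. The
diffeomorphism $g|_\gamma$ preserves orientation, since $\bar\theta-\theta$ is periodic. Therefore
$$
\phi(gw)-\phi(w)=-2\nu|w|^2\big(\sin^2\phi(w)+O(\eps)\big),\qquad w\in\gamma.
$$
If $\nu\phi(gw)\ge\nu\phi(w)$, this formula gives $\sin^2\phi(w)=O(\eps)$, and then both $\phi(w)$ and $\phi(gw)$
are $O(\sqrt\eps)$. The inequality holds when $w$ is a minimum point of $\nu\phi$ on $\gamma$. It also holds when
$gw$ is a maximum point. So both extreme values of $\phi$ are $O(\sqrt\eps)$. Hence $h'=O(\sqrt\eps)$, and
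$h=O(\sqrt\eps)$ because $\max h=0$. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{main}}. Let $\gamma$ be a KAM-curve of small size $\eps$. All limits below are taken as
$\eps\to0$ and are uniform in $\gamma$.

\textit{Four points.} Parametrize $\sigma(\gamma)$ as $\eps c(\theta)=\sigma(\eps e^{h(\theta)+i\theta})$. The
common points of $\sigma(\gamma)$ and $\gamma$ correspond to the zeros of
$$
\Phi(\theta)=\log|c(\theta)|-h(\arg c(\theta)),
$$
and simple zeros correspond to transverse intersections. By Proposition \ref{lin} and Lemma \ref{round},
$c(\theta)\to Se^{i\theta}$ and $\Phi(\theta)\to\log|Se^{i\theta}|$ in $C^1$. Write
$$
|Se^{i\theta}|^2=A_0+A_1\cos(2\theta-\theta_0),\qquad A_1\ge0.
$$
The extreme values $A_0\pm A_1$ have product $(\det S)^2=1$. If $A_1=0$, then $S(E)=E$, contrary to Assumption
\ref{a3}. So $A_0-A_1<1<A_0+A_1$, and $\log|Se^{i\theta}|$ has exactly four zeros on the circle, all simple. The
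same is then true of $\Phi$ for small $\eps$. By Lemma \ref{disk} there are exactly four points
$z_1,\dots,z_4\in\Sigma$ with $P_uz_j\in\gamma$ and $P_sz_j\in\gamma$. They lie in $W^u(\gamma)\cap W^s(\gamma)$.

\textit{Transversality.} Let a vector $v$ at $z_j$ be tangent to both $P_u^{-1}(\gamma)\subset W^{cu}$ and
$P_s^{-1}(\gamma)\subset W^{cs}$. Then $v$ is tangent to $\Sigma$. The vector $DP_sv=D\sigma\,DP_uv$ is tangent to
both $\gamma$ and $\sigma(\gamma)$, so it is zero. By Lemma \ref{disk}, $v=0$. As $W^u(\gamma)$ and $W^s(\gamma)$
have complementary dimensions, they are transverse at $z_j$, and hence along its orbit.

\textit{The orbits are distinct.} We have $z_j\to q$, so $f^nz_j\to q_n$ for each fixed $n$. For $|n|\ge N$,
formula (\ref{skew}) and its analog for $f^{-1}$ show that both $f^nz_j$ and $q_n$ lie within
$C(\lambda^{|n|}+\eps)$ of $p$, with $C$ independent of $\gamma$ and $n$. Together these facts give
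\begin{equation}\label{unif}
\sup_{n\in\Z}\dist(f^nz_j,q_n)\to0.
\end{equation}
The point $q$ is at a positive distance from the rest of $\Gamma$. So, for small $\eps$, an equality $f^nz_i=z_j$
forces $n=0$, and then $i=j$.

\textit{The neighborhood.} Let $U_0$ be any open neighborhood of the compact set $\Gamma\cup\{p\}$. Shrink the disk
$W^c$ so that it lies in $\{|w|<\delta\}$ and misses the finitely many points $q_n$, $|n|\le N$. Then it misses all
of $\Gamma$. By (\ref{unif}) there is $\eps_0>0$ such that, for $\eps<\eps_0$, all the above holds, the four orbits
lie in $U_0$, and $f^nz_j\notin W^c$ for $|n|\le N$. The other points of these orbits lie on the cylinders
$\pi_s^{-1}(\gamma)$ and $\pi_u^{-1}(\gamma)$, which meet $W^c$ only along $\gamma$. Hence the orbits lie in
$$
U=U_0\setminus\{w\in W^c:\ |w|\ge\eps_0\}.
$$
This is an open neighborhood of $\Gamma\cup\{p\}$, and every KAM-curve in $W^c\cap U$ has size less than $\eps_0$.
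$\blacksquare$

\section{Extension to higher dimensions}

Now let $\dim M=2m+2$. Suppose that $p$ has the multipliers $e^{\pm i\alpha}$ and $2m$ multipliers off the unit
circle, and that $g$ has the form (\ref{birk}). Choose $\lambda<\kappa<1$ and Euclidean norms on $E^s$, $E^u$ such
that $Df_p|_{E^s}$ and $Df_p^{-1}|_{E^u}$ have norms less than $\lambda$. All definitions and assumptions of
Section 1 keep their meaning.

\begin{Th}\label{multi}
Theorem \ref{main} holds for every $m\ge1$.
\end{Th}

This is \cite[Theorem 3]{LM}. The proof outlined there assumes in addition that $\Gamma$ approaches $p$ along the
leading directions. We do not need this.

\medskip\noindent
{\bf Proof}. We used $m=1$ only in the first paragraph of the proof of Lemma \ref{fol}. It provided coordinates
$(x,w)$ on $W^{cs}_{loc}$ in which $W^c=\{x=0\}$ and the restriction of $\Omega$ is $\pi_s^*\omega$. For $m\ge2$ such
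coordinates, with $x\in E^s$ and $X_x(0,0)=Df_p|_{E^s}$, are constructed in the Appendix. The rest of Sections 2--4
is unchanged: $W^{cs}$ and $W^{cu}$ have dimension $m+2$, the disk $\Sigma$ has dimension 2, and $W^s(\gamma)$,
$W^u(\gamma)$ have dimension $m+1$. $\blacksquare$

\section{Appendix: characteristics in higher codimension}

This section is needed only for Theorem \ref{multi}. We may assume that there are KAM-curves of arbitrarily small
size, for otherwise that theorem is vacuous.

Take coordinates $(x,w)\in E^s\times\CC$ on $W^{cs}_{loc}$ which extend the coordinate $w$ on $W^c=\{x=0\}$ and
agree at $p$ with the splitting $E^s\oplus E^c$. Near $p$ the image $(\bar x,\bar w)=f(x,w)$ satisfies
$$
|\bar x|\le\lambda|x|,\qquad |\bar w-g(w)|\le C|x|
$$
for some $C>0$. Let $D$ be the open disk bounded by a small KAM-curve, and put $d(w)=\dist(w,\CC\setminus D)$. Since
$g(D)=D$, inequality (\ref{lower}) gives $d(gw)\ge\kappa d(w)$ on $D$. In the set
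$$
V=\{(x,w):\ C|x|<(\kappa-\lambda)d(w)\}
$$
we have $d(\bar w)\ge\kappa d(w)-C|x|>\lambda d(w)$. Hence $V$ is a forward invariant neighborhood of $p$ in
$W^{cs}_{loc}$, and it is as small as we wish.

At $p$ the differential of $f|_V$ has two singular values equal to 1, and the others are less than $\lambda$. So,
if $V$ is small, $Df$ multiplies the norms of 4-vectors tangent to $V$ by at most $\lambda$. The 4-form
$(\Omega\wedge\Omega)|_V$ is bounded and invariant, and therefore vanishes. Thus $\Omega|_V$ has rank 2 near $p$.

This form is closed, so its kernel is involutive. By the Frobenius theorem the kernel is tangent to a smooth
foliation with $m$-dimensional leaves. The kernel at $p$ is $E^s$, so each local leaf meets $W^c$ transversely at one
point. Keep the coordinate $x$ and take this point as the new coordinate $w=\pi_s$. By Cartan's formula, flows along
the leaves preserve $\Omega|_V$. Hence this form equals $\pi_s^*\omega$ near $p$, as required.

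\end{document}
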